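# Minimax rates for autocovariance-based learning of high-dimensional functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse regression on $p$ functional time series that are observed with white noise of unknown covariance. Chang, Chen, Qiao and Yao estimated the slope functions by truncating the curves and then solving a block regularized minimum distance problem. We solve a weighted version of that problem first and truncate afterwards. Under the hypotheses of their theorem for scalar responses, the resulting rate is polynomially faster than theirs, and we prove that it is minimax optimal. We then replace their singular value condition by one that holds automatically for uncorrelated series, and determine the minimax rate for scalar and functional responses. This rate is sharp in the sample size, dimension, sparsity, noise level and instrument strength. It covers every smoothness level, requires no eigengaps, and is attained without knowledge of the smoothness. We also give an upper bound for vector functional autoregression.

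*Key words:* Discrepancy principle; Errors in variables; Functional time series; Instrumental variables; Minimax lower bound; Sparsity.

## 1 Introduction

A high-dimensional functional time series records many curves at each time point, usually with error. We consider the model

$$
W_t=X_t+e_t,\qquad Y_t=\sum_{j=1}^p\beta_j^*X_{tj}+\varepsilon_t,\qquad t=1,\dots,n, \tag{1}
$$

in which only $(W_t,Y_t)$ is observed. Here $X_t$ is a centred stationary vector of $p$ curves, and $e_t$ is white noise uncorrelated with $\{X_t\}$. At most $s\le p$ of the slopes $\beta_j$ are nonzero. In scalar-on-function linear regression (SFLR), $\beta_j^*X_{tj}=\int X_{tj}(u)\beta_j(u)\,du$. In function-on-function linear regression (FFLR), $\beta_j^*X_{tj}=\int X_{tj}(u)\beta_j(u,\cdot)\,du$.

The noise biases the covariance but not the autocovariances at nonzero lags. Bathia et al. (2010) used this to build a nonnegative operator $K_j$ from the autocovariances of the $j$th series. Suppose its eigengaps are at least of order $l^{-\alpha-1}$, and the coefficients of $\beta_j$ in its eigenbasis are $O(l^{-\tau})$. For $p=1$, Chen et al. (2022) obtained squared error $n^{-(2\tau-1)/(2\tau+2\alpha)}$ and asked whether this is optimal. For large $p$, Chang et al. (2024), henceforth CCQY, truncated each curve at $d$ eigenfunctions and applied a block regularized minimum distance (RMD) estimator. For $\tau>\alpha+1/2$, their Theorem 4 bounds $\sum_j\|\hat\beta_j-\beta_j\|$ by

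$$
\mu^{-2}s^2\big(d^{2\alpha+2}\epsilon_n+d^{\alpha-\tau+1/2}\big),\qquad \epsilon_n\asymp\mathcal M\sqrt{\log p/n}, \tag{2}
$$

where $\mu$ is a singular value ratio and $\mathcal M$ measures serial dependence.

Related work treats other settings. Guo and Qiao (2023) and Fang et al. (2022) assume that the curves are observed without error. Minimax results are known for functional linear regression (Hall and Horowitz, 2007), for instrumental regression on one curve (Johannes, 2016), and for prediction (Guo et al., 2023; Mas and Roche, 2026). Li et al. (2025) give Nagaev-type concentration inequalities for high-dimensional functional time series. We know of no improvement of (2) and no lower bound for model (1).

Throughout, put

$$
\nu=\tau-\frac12,\qquad \theta=\frac{\nu}{\nu+\alpha/2}=\frac{2\tau-1}{2\tau-1+\alpha}.
$$

Our contributions are as follows.

1. Under the hypotheses of CCQY, we replace (2) by $s\{\mu^{-2}s\,d^{\alpha/2}(\epsilon_n+d^{-\nu})\}^{\theta}$ for both SFLR and FFLR. For SFLR with $\mu$ and $\mathcal M$ constant, this is the minimax rate under those hypotheses (Theorem 3).
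2. Under an identification condition that involves no truncation, with instrument strength $\kappa$ and error standard deviation $\sigma$, the minimax rate for both models is
$$
\rho_n=s\min\Big\{1,\frac{(s+\sigma^2)\log(ep/s)}{\kappa^2n}\Big\}^{\theta/2} \tag{3}
$$
for every $\tau>1/2$ (Theorem 2). The case $p=1$ answers the question of Chen et al. (2022) in the negative.
3. Both upper bounds follow from one deterministic oracle inequality (Theorem 1), which also covers vector functional autoregression (VFAR; Theorem 4).

Several ingredients are known. RMD estimation is due to Belloni et al. (2018), and its block form to CCQY. Future curves were used as instruments by Chen et al. (2022). Our identification condition is a weighted robust null space property (Foucart and Rauhut, 2013), and our truncation rule is the discrepancy principle (Engl et al., 1996). For scalar covariates, Belloni et al. (2017) showed that errors in variables make the minimax rate grow with the norm of the slope. The same effect produces the term $s$ in $s+\sigma^2$.

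Section 2 introduces the autocovariance operators. Section 3 presents the estimator and the oracle inequality, and Section 4 treats the three models. Proofs are in the Appendix.

**Notation.** Let $[p]=\{1,\dots,p\}$, $\mathbb H=L_2(\mathcal U)$ and $(x\otimes y)z=\langle y,z\rangle x$. Each $\beta_j$ is a Hilbert–Schmidt operator from the response space into $\mathbb H$, and $\|\beta_j\|$ is its Hilbert–Schmidt norm. For SFLR it is just an element of $\mathbb H$. The operator norm is $\|\cdot\|_{\rm op}$. For a block vector $b=(b_j)$, let $|b|_1=\sum_j\|b_j\|$ and $|b|_2^2=\sum_j\|b_j\|^2$. Let $|b|_{(m)}$ be the $|\cdot|_2$ norm of its $m$ largest blocks, or of all blocks if there are fewer. The constants $c$, $C$ and those in $\lesssim$ depend only on $\alpha,\tau$, the lag orders and the constants $c_0,C_0$ below. We take $n$ to be at least twice the largest lag used.

## 2 Autocovariance-based dimension reduction

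### 2.1 Methodology

Let $\Sigma_{h,kj}=\mathbb E(W_{t-h,k}\otimes W_{tj})$ for $h\in\mathbb Z$. Fix $L\ge1$ and define

$$
A_j=(\Sigma_{-1,jj},\dots,\Sigma_{-L,jj}):\mathbb H\to\mathbb H^L,\qquad K_j=A_j^*A_j=\sum_{h=1}^L\Sigma_{h,jj}\Sigma_{h,jj}^*,\qquad T_j=K_j^{1/2}.
$$

The operator $K_j$ is the one used by CCQY. Its eigenpairs are $(\lambda_{jl},\psi_{jl})$, with the eigenvalues in decreasing order. Let $Q_{jl}$ project onto the orthogonal complement of $\psi_{j1},\dots,\psi_{jl}$, with $Q_{j0}=I$.

Write $T$ and $Q_l$ for the block diagonal operators with blocks $T_j$ and $Q_{jl}$. Let $N_r$ be the spectral projection of $T$ for the interval $[0,r)$, with $N_\infty=I$. Hats denote sample versions, in which expectations are replaced by averages over the available $t$.

### 2.2 Perturbation bounds

Put $\Delta=\max_j\|\hat A_j-A_j\|_{\rm op}$. Since $\|T_jx\|=\|A_jx\|$,

$$
\big|\,\|\hat T_jx\|-\|T_jx\|\,\big|\le\Delta\|x\|. \tag{4}
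$$

We never need to estimate individual eigenfunctions. The following bounds of Davis–Kahan type suffice.

**Proposition 1.** *(i) For $r>0$, $\|\hat N_r(I-N_{2r})\|_{\rm op}\le\Delta/r$.*

*(ii) For $1\le k\le l$, both $\|\hat Q_{jl}(I-Q_{jk})\|_{\rm op}$ and $\|Q_{jl}(I-\hat Q_{jk})\|_{\rm op}$ are at most $2\|\hat K_j-K_j\|_{\rm op}/(\lambda_{jk}-\lambda_{j,l+1})$.*

## 3 Weighted block RMD estimation framework

### 3.1 Moment equations

Let $\mathcal H\subset\{\pm1,\dots,\pm L\}$ be a set of lags for which $\varepsilon_t$ is uncorrelated with $W_{t-h}$. Put

$$
\Gamma_{kj}=(\Sigma_{h,kj})_{h\in\mathcal H},\qquad g_k=\big(\mathbb E(W_{t-h,k}\otimes Y_t)\big)_{h\in\mathcal H}.
$$

Model (1) gives $\Gamma\beta=g$, with no truncation error. The rest of this section uses only this equation and the $s$-sparsity of $\beta$.

### 3.2 A general estimation procedure

Fix $R,\gamma,\eta>0$ and an integer $m\ge s$. Let $\mathcal C$ be a weakly closed, possibly data-dependent, subset of

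$$
\mathcal C_0=\{b:|b|_2\le R,\ |b|_1\le\sqrt s\,R\}.
$$

The default choice is $\mathcal C=\mathcal C_0$.

**Step 1.** Let $\tilde\beta$ minimize $|\hat Tb|_1$ over $b\in\mathcal C$ subject to $|\hat\Gamma b-\hat g|_{(m)}\le\gamma$. If no $b$ is feasible, set $\tilde\beta=0$.

**Step 2.** Obtain $\bar\beta$ by keeping the $s$ blocks of $\tilde\beta$ with the largest $\|\hat T_j\tilde\beta_j\|$ and setting the others to zero.

**Step 3.** Let $\hat r$ be the largest $r\in(0,\infty]$ with $|\hat T\hat N_r\bar\beta|_2\le2\eta$. Set $\hat\beta=(I-\hat N_{\hat r})\bar\beta$.

The minimum in Step 1 exists by weak compactness, and $\hat r$ exists because $\hat T$ has finite rank. For $\mathcal C=\mathcal C_0$, Step 1 can be restricted to the span of the data, where it is a finite-dimensional convex program.

### 3.3 Theoretical properties

**Condition 1.** $\beta\in\mathcal C$, $R\Delta\le\gamma$, and $|(\hat\Gamma-\Gamma)b-(\hat g-g)|_{(m)}\le\gamma$ for all $b\in\mathcal C_0$.

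**Condition 2.** There are $\kappa\in(0,1]$ and $\zeta\ge0$ such that, for all $\delta\in\mathcal C-\beta$,

$$
|T\delta|_{(s)}\le\frac{|T\delta|_1}{4\sqrt s}+\frac{|\Gamma\delta|_{(m)}+\zeta}{\kappa}. \tag{5}
$$

Condition 2 limits collinearity between the series. Suppose $\mathcal H$ contains $-1,\dots,-L$ and distinct series are uncorrelated at nonzero lags. Then $\|(\Gamma\delta)_j\|\ge\|A_j\delta_j\|=\|T_j\delta_j\|$, so (5) holds with $\kappa=1$ and $\zeta=0$. In particular, it is no restriction when $p=1$. Lemma 1 in Appendix B gives a sufficient condition in terms of sparse singular values, to be applied to $\Gamma T^{-1}$.

**Theorem 1.** *Let Conditions 1 and 2 hold and let $\eta\ge40(\gamma+\zeta)/\kappa$. Then*

$$
\frac{|\hat\beta-\beta|_1}{\sqrt{2s}}\le|\hat\beta-\beta|_2\le\inf_{r>0}\Big\{\frac{10\eta}{r}+2|N_r\beta|_2\Big\}. \tag{6}
$$

*If also $\lambda_{jl}\gtrsim l^{-\alpha}$ for $l\ge1$ and $|Q_l\beta|_2\lesssim\sqrt s\,(l+1)^{-\nu}$ for $l\ge0$, then*

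$$
|\hat\beta-\beta|_1\lesssim s\min\{1,\eta/\sqrt s\}^\theta. \tag{7}
$$

**Remark 3.1.** (i) Step 1 recovers $T\beta$, which is a well-posed problem. The ill-posed inversion is left to Step 3, where the truncation bias is no longer multiplied by an inverse eigenvalue.

(ii) If convexity is not required, take $\mathcal C$ to be the $s$-sparse elements of $\mathcal C_0$. Condition 2 then follows from $|\Gamma\delta|_{(m)}\ge\kappa|T\delta|_2$ for $2s$-sparse $\delta$.

## 4 Applications

### 4.1 High-dimensional SFLR and FFLR

Take $\mathcal H=\{\pm1,\dots,\pm L\}$. For a random element $U$ of $\mathbb H^p$, let $\|U\|_*^2=\max\{\max_j\mathbb E\|U_j\|^2,\|\mathrm{Cov}(U)\|_{\rm op}\}$.

**Condition 3.** (i) $\varepsilon_t$ is uncorrelated with $W_{t-h}$ for $h\ne0$.

(ii) $(X_t,e_t,\varepsilon_t)=\sum_{a\ge0}(B_a,B_a',D_a)\xi_{t-a}$ for bounded linear maps $B_a,B_a',D_a$. The $\xi_t$ are i.i.d. centred elements of a separable Hilbert space with $\mathbb Ee^{\langle x,\xi_0\rangle}\le\exp(C_0\mathbb E\langle x,\xi_0\rangle^2)$ for all $x$. For some $\sigma\ge1$,

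$$
\sum_a\big(\|B_a\xi_0\|_*+\|B_a'\xi_0\|_*\big)\le C_0,\qquad\sum_a\big(\mathbb E\|D_a\xi_0\|^2\big)^{1/2}\le\sigma .
$$

**Condition 4.** (i) $\lambda_{jl}\ge c_0l^{-\alpha}$ for all $j$ and $l$.

(ii) $\beta$ is $s$-sparse, and $\|Q_{jl}\beta_j\|\le C_0(l+1)^{-\nu}$ for all $j$ and $l\ge0$, where $\tau>1/2$.

(iii) Inequality (5) holds for all $\delta$, with $\zeta=0$ and a given $m\in[2s,C_0s]$.

Part (i) follows from the eigengap condition of CCQY. Part (ii) follows from their coefficient conditions for either model. The operators $\Sigma_{h,jj}$ are trace class, so $\sum_l\lambda_{jl}^{1/2}<\infty$, and part (i) can hold only if $\alpha>2$.

**Theorem 2.** *Let $\rho_n$ be as in (3).*

*(i) Assume Conditions 3 and 4. Take $\mathcal C=\mathcal C_0$, $R=C_0\sqrt s$, $\gamma=C_1\{(s+\sigma^2)s\log(ep/s)/n\}^{1/2}$ with a large constant $C_1$, and $\eta=40\gamma/\kappa$. With probability at least $1-(ep/s)^{-4s}$,*

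$$
\sum_{j=1}^p\|\hat\beta_j-\beta_j\|\lesssim\rho_n .
$$

*(ii) Let $\alpha>2$, $\tau>1/2$, $c_0\le1$, and let $C_0$ be sufficiently large. Let $1\le s\le p$ and $\kappa\in(0,1]$, with $\kappa=1$ if $s=1$. For every estimator $\check\beta$ there is a Gaussian model satisfying Conditions 3 and 4 under which*

$$
\mathbb P\Big(\sum_{j=1}^p\|\check\beta_j-\beta_j\|\ge c\rho_n\Big)\ge0.15 .
$$

*Both parts hold for SFLR and for FFLR.*

**Remark 4.1.** (i) The tuning uses $s$, $\sigma$ and $\kappa$. It uses neither the eigenvalues nor, beyond the constant $C_0$, the smoothness. For FFLR, the response is not truncated and its eigenvalues are unrestricted.

(ii) For $p=1$ and fixed $\sigma$, the optimal squared error is $n^{-(2\tau-1)/(2\tau-1+\alpha)}$, which is faster than the rate of Chen et al. (2022). By Theorem 1, this upper bound needs only root-$n$ consistent sample moments. There is no conflict with Hall and Horowitz (2007): their $\alpha$ refers to the covariance, whereas $K_j$ is quadratic in the autocovariances.

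### 4.2 The optimal rate under the conditions of CCQY

Now take $\mathcal H=[L]$ and fix $d\ge1$. Let $\tilde G$ have block rows $(h,k)\in[L]\times[p]$, block columns $j\in[p]$, and blocks

$$
\big(\lambda_{kl}^{-1/2}\langle\psi_{kl},\Sigma_{h,kj}\psi_{jl'}\rangle\lambda_{jl'}^{-1/2}\big)_{l,l'\in[d]}.
$$

For a block operator $\mathcal G$, define

$$
\sigma_{\min}(m,\mathcal G)=\min_{|M|\le m}\max_{|J|\le m}\inf_{|x|_2=1}|\mathcal G_{JM}x|_2,\qquad\sigma_{\max}(m,\mathcal G)=\max_{|J|,|M|\le m}\|\mathcal G_{JM}\|_{\rm op}.
$$

**Condition 5.** (i) $\Gamma\beta=g$ and $\max_j\mathbb E\|W_{tj}\|^2\le C_0$. For some $\epsilon_n\le1$, with probability at least $1-\pi_n$,

$$
\max_{h\in[L],k,j}\|\hat\Sigma_{h,kj}-\Sigma_{h,kj}\|_{\rm op}\le\epsilon_n,\qquad\max_k\|\hat g_k-g_k\|\le s\epsilon_n .
$$

(ii) $\lambda_{jl}-\lambda_{j,l+1}\ge c_0l^{-\alpha-1}$ for all $j$ and $l$.

(iii) Condition 4(ii) holds with $\tau>\alpha+1/2$.

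(iv) $\sigma_{\max}(m,\tilde G)\ge c_0$ and $\sigma_{\min}(m,\tilde G)\ge\mu\,\sigma_{\max}(m,\tilde G)$ for the integer $m=16s/\mu^2$.

The hypotheses of Theorem 4 or Theorem 5 of CCQY imply Condition 5. Parts (ii) and (iv) are their Conditions 3(i) and 6(ii), and part (iii) follows from their Condition 6(i) or 7. Part (i), with $\epsilon_n$ as in (2) and $\pi_n=O(p^{-c})$, is the concentration result used in their proofs; see Fang et al. (2022, Theorem 2 and Remark 3). The extra factor $s$ in part (i) allows $Y_t$ to have standard deviation of order $s$, which the other hypotheses permit.

**Theorem 3.** *(i) Assume Condition 5 and put $d_0=\min\{d,\lfloor\epsilon_n^{-1/\nu}\rfloor\}$. For suitable constants $C_1,C_2,C_3$, take $R=C_0\sqrt s$ and*

$$
\mathcal C=\{b\in\mathcal C_0:|\hat Q_lb|_1\le C_1s(l+1)^{-\nu}\text{ for }0\le l\le d_0\},
$$

$$
\gamma=C_2\mu^{-1}s^{3/2}\epsilon_n,\qquad\eta=C_3\mu^{-2}s^{3/2}d^{\alpha/2}(\epsilon_n+d^{-\nu}).
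$$

*For SFLR and FFLR, with probability at least $1-\pi_n$,*

$$
\sum_{j=1}^p\|\hat\beta_j-\beta_j\|\lesssim s\min\big\{1,\mu^{-2}s\,d^{\alpha/2}(\epsilon_n+d^{-\nu})\big\}^\theta. \tag{8}
$$

*(ii) Let $\alpha>4$, $\tau>\alpha+1/2$ and $s\ge2$. Let $p\ge s^2$ be even, and let $d$ exceed a constant. For every estimator $\check\beta$ there is a Gaussian SFLR model that satisfies all hypotheses of Theorem 4 of CCQY, with $\mu=1$, $\mathcal M\le9$ and $\mathrm{Var}(\varepsilon_t)=1$, under which*

$$
\sum_{j=1}^p\|\check\beta_j-\beta_j\|\ge c\,s\min\big\{1,s\,d^{\alpha/2}\big(\sqrt{\log p/n}+d^{-\nu}\big)\big\}^\theta
$$

*with probability at least $0.15$.*

**Remark 4.2.** (i) For every $d$, the bound (8) is at most $d^{-\alpha^2/(2\tau-1+\alpha)}$ times (2). To see this, write $x^\theta=x\cdot x^{\theta-1}$, where $x=\mu^{-2}sd^{\alpha/2}(\epsilon_n+d^{-\nu})\ge d^{\alpha/2-\nu}$. For bounded $s$, constant $\mu$ and $\kappa$, and the best $d$, the exponents of $\sqrt{\log p/n}$ are as follows.

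| Result | Exponent | $\alpha=5,\ \tau=6$ |
|---|---|---|
| CCQY, Theorem 4 | $(2\tau-1-2\alpha)/(2\tau+3+2\alpha)$ | $1/25$ |
| Theorem 3 | $(2\tau-1-\alpha)/(2\tau-1+\alpha)$ | $3/8$ |
| Theorem 2 | $(2\tau-1)/(2\tau-1+\alpha)$ | $11/16$ |

(ii) The last two rows are both optimal, for different classes. Condition 5(iv) admits instruments as weak as $\kappa\asymp d^{-\alpha/2}$, yet it excludes some simple models. For independent identically distributed series with $L=1$ and $\Sigma_{1,jj}=T_j$, it forces $\mu\le(\lambda_{jd}/\lambda_{j1})^{1/2}\to0$. Condition 4(iii) holds for these series with $\kappa=1$.

(iii) The restriction $\alpha>4$ loses nothing. Condition 2 of CCQY has Hilbert–Schmidt coefficients and trace-class innovations. Each $\Sigma_{h,jj}$ is then a product of two trace-class operators, so $\sum_l\lambda_{jl}^{1/4}<\infty$.

(iv) We do not claim that the power of $\mu$ in (8) is optimal. Also, the models in part (ii) have $\mathrm{Var}(Y_t)\lesssim s^2$. If one additionally imposes $\mathrm{Var}(Y_t)=O(1)$, our lower bound is established only for bounded $s$.

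### 4.3 High-dimensional VFAR

Fix $H\ge1$ and let

$$
X_{tj}=\sum_{h'=1}^H\sum_{k=1}^p(\Phi_{jk}^{(h')})^*X_{t-h',k}+\varepsilon_{tj},
$$

with $\varepsilon_t$ uncorrelated with the past of $X_t$. For row $j$, take $W_{tj}$ as the response. The regressors are $W_{t-h',k}$, with weights $T_k$, and the instruments are $(W_{t-H-h,k})_{h\in[L]}$. The corresponding $\Gamma$ and $g$ satisfy $\Gamma\beta=g$ for $\beta=(\Phi_{jk}^{(h')})_{h',k}$.

**Theorem 4.** *Suppose $(X_t,e_t)$ satisfies Condition 3(ii) and every row satisfies Condition 4 with this $\Gamma$. Tune as in Theorem 2(i) with $\sigma=1$. With probability at least $1-(ep/s)^{-4s}$,*

$$
\max_j\sum_{h',k}\|\hat\Phi_{jk}^{(h')}-\Phi_{jk}^{(h')}\|\lesssim s\min\Big\{1,\frac{s\log(ep/s)}{\kappa^2n}\Big\}^{\theta/2}.
$$

**Remark 4.3.** Allowing every $\tau>1/2$ is essential here. Condition 8(i) of CCQY also makes $\Phi_{jk}^{(h')}$ smooth in its output variable. The autoregression then gives $\|\Sigma_{h,jj}Q_{jl}\|=O(l^{-\nu})$ in Hilbert–Schmidt norm for $h\ge1$. Hence $\sum_{i>Ll}\lambda_{ji}=O(l^{1-2\tau})$, which forces $\alpha\ge2\tau$. This contradicts $\tau>\alpha+1/2$, so the hypotheses of their Theorem 6, as stated, cannot hold together.

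Our hypotheses do hold, with $\kappa=1$ and $\alpha=2\tau+4$, for independent Gaussian series with $H=1$, $\Phi_{jj}=\frac12\sum_ll^{-\tau}\psi_l\otimes\psi_l$ and innovation covariance $\sum_ll^{-2}\psi_l\otimes\psi_l$. We do not claim that Theorem 4 is optimal.

## Appendix

## A Further non-asymptotic results

Let $\xi_t$ be as in Condition 3(ii). Let $U_t=\sum_aU^{(a)}\xi_{t-a}$ and $V_t=\sum_bV^{(b)}\xi_{t-b}$ be linear processes in separable Hilbert spaces. Let $D$ be the centred average of $U_{t-h}\otimes V_t$ over $n'\in[n/2,n]$ consecutive values of $t$.

**Proposition 2.** *Let $2\le x\lesssim n$. Suppose the covariance of $U^{(a)}\xi_0$ has operator norm at most $u_a^2$ and trace at most $xu_a^2$. If the same holds for $V^{(b)}\xi_0$ with $v_b$, then*

$$
\big(\mathbb E\|D\|_{\rm op}^x\big)^{1/x}\lesssim\Big(\sum_au_a\Big)\Big(\sum_bv_b\Big)\sqrt{x/n}.
$$

*The same bound holds in Hilbert–Schmidt norm with $v_b^2=\mathbb E\|V^{(b)}\xi_0\|^2$.*

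*Proof.* We use Theorem 9 of Koltchinskii and Lounici (2017). Consider $N$ i.i.d. centred vectors that are sub-Gaussian relative to their trace-class covariance $\Sigma$, and put $r=\mathrm{tr}\,\Sigma/\|\Sigma\|_{\rm op}$. For $y\ge1$, with probability at least $1-e^{-y}$,

$$
\|\hat\Sigma-\Sigma\|_{\rm op}\lesssim\|\Sigma\|_{\rm op}\big\{\sqrt{(r+y)/N}+(r+y)/N\big\}.
$$

By Minkowski's inequality, it suffices to treat the term $D_{ab}$ coming from one pair $(a,b)$. The vectors $(U^{(a)}\xi_{t-h-a}/u_a,\ V^{(b)}\xi_{t-b}/v_b)$ are sub-Gaussian relative to their covariance, which has norm at most $2$ and trace at most $2x$.

Put $i=|a+h-b|$. If $i=0$, these vectors are i.i.d. Otherwise they are i.i.d. within each of the two classes of $t$ determined by the parity of $\lfloor t/i\rfloor$. Apply the cited bound to each class, take the off-diagonal block, and integrate the tail. This proves the first claim.

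For the second, let $(\phi_i)$ be an orthonormal basis of the space of $V_t$. Since $x\ge2$,

$$
(\mathbb E\|D_{ab}\|^x)^{2/x}\le\sum_i(\mathbb E\|D_{ab}\phi_i\|^x)^{2/x}.
$$

Apply the first claim to each scalar variable $\langle V^{(b)}\xi_{t-b},\phi_i\rangle$ and sum over $i$. ∎

## B Technical proofs

### B.1 Auxiliary lemmas

Split the blocks of a vector $x$, in decreasing order of norm, into consecutive sets $M_1,M_2,\dots$ of size $m$. Each block in $M_{i+1}$ has norm at most $|x_{M_i}|_1/m$, so

$$
\sum_{i\ge2}|x_{M_i}|_2\le|x|_1/\sqrt m. \tag{B.1}
$$

**Lemma 1.** *Suppose $\sigma_{\min}(m,\mathcal G)\ge\mu\bar\sigma$, where $\bar\sigma=\sigma_{\max}(m,\mathcal G)>0$ and $m\ge16s/\mu^2$. Then*

$$
|x|_{(s)}\le\frac{|x|_1}{4\sqrt s}+\frac{|\mathcal Gx|_{(m)}}{\mu\bar\sigma}.
$$

*This also holds when the blocks of $x$ are Hilbert–Schmidt operators.*

*Proof.* Choose $J$ attaining the maximum for $M=M_1$. By (B.1),

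$$
\mu\bar\sigma|x_{M_1}|_2\le|\mathcal G_{JM_1}x_{M_1}|_2\le|\mathcal Gx|_{(m)}+\bar\sigma|x|_1/\sqrt m .
$$

Now use $|x|_{(s)}\le|x_{M_1}|_2$ and $\mu\sqrt m\ge4\sqrt s$. Singular value bounds extend to Hilbert–Schmidt blocks column by column. ∎

**Lemma 2.** *Assume Condition 5(ii), $\nu>\alpha$, $\max_j\|\hat K_j-K_j\|_{\rm op}\lesssim\epsilon_n$ and $\epsilon_n\le d_0^{-\nu}$. If $|Q_lb|_1\le a(l+1)^{-\nu}$ for $0\le l\le d_0$, then $|\hat Q_lb|_1\lesssim a(l+1)^{-\nu}$ for $0\le l\le d_0$. The same holds with $Q$ and $\hat Q$ exchanged.*

*Proof.* The cases $l\le1$ are trivial. For $l\ge2$, put $k_0=0$ and $k_i=2^{i-1}$, and let $i^*$ be the largest index with $k_{i^*}\le l/2$. Then

$$
b=Q_{k_{i^*}}b+\sum_{i=1}^{i^*}(I-Q_{k_i})Q_{k_{i-1}}b .
$$

For $i\le i^*$, the eigengaps give $\lambda_{jk_i}-\lambda_{j,l+1}\gtrsim k_i^{-\alpha}$. By Proposition 1(ii),

$$
|\hat Q_lb|_1\lesssim al^{-\nu}+a\epsilon_n\sum_{i\ge1}k_i^{\alpha-\nu}\lesssim al^{-\nu}.
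$$

The other direction is identical. ∎

For the lower bounds, consider $q$ i.i.d. groups of covariates $X^{(1)},\dots,X^{(q)}$. Each is a centred, stationary, 1-dependent Gaussian process in $\mathbb H^{z}$, where $z\in\{1,2\}$. Fix $v\in\mathbb H^z$ and put

$$
\mathsf c_h=\mathbb E\big(\langle X_0^{(1)},v\rangle X_h^{(1)}\big),\qquad\iota^2=\sum_{|h|\le1}|\mathsf c_h|_2^2 .
$$

Let the noise curves $e_{tj}$ of these groups be independent standard Gaussian vectors in the span $\mathcal E$ of all components of $\mathsf c_{-1},\mathsf c_0,\mathsf c_1$. This span has dimension at most six. For $\omega\in\{0,\pm1\}^q$, let

$$
Y_t=\sum_{i=1}^q\omega_i\langle X_t^{(i)},v\rangle+Y_t^0 .
$$

The process $Y^0$ and the remaining observed curves $W^0$ are jointly Gaussian, independent of these groups and their noise, and have a law that does not depend on $\omega$.

**Lemma 3.** *Suppose $\mathrm{Cov}(Y_1^0,\dots,Y_n^0\mid W^0)\succeq\varsigma^2I$, $1\le k\le q$, and $n\iota^2\le c\varsigma^2\log(eq/k)$ for a small absolute constant $c$. For every estimator there is an $\omega$ with $k$ nonzero entries under which $|\check\beta-\beta|_1\ge k|v|_1/4$ with probability at least $0.15$.*

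*Proof.* Take $k$ disjoint sets of $\lfloor q/k\rfloor$ groups, and choose one group and one sign in each. These choices are words of length $k$ over an alphabet of size $a=2\lfloor q/k\rfloor\ge\max(2,q/k)$. The Gilbert–Varshamov bound gives a set $\Omega$ of at least $a^{k/6}$ words whose Hamming distances exceed $k/4$; here we use that the $a$-ary entropy at $1/4$ is at most $0.82$. The corresponding slopes are more than $k|v|_1/2$ apart in $|\cdot|_1$.

The law of the observed curves $W$ does not depend on $\omega$. Given $W$, the vector $Y$ is Gaussian with mean $\mathsf m_0+\sum_i\omega_i\mathsf m_i$, where

$$
\mathsf m_{it}=\mathbb E(\langle X_t^{(i)},v\rangle\mid W).
$$

Its conditional covariance is the same for all $\omega\in\Omega$, because the groups are identically distributed and $\sum_i\omega_i^2=k$. This covariance dominates $\varsigma^2I$.

Let $\Lambda=\sum_{t',j}\langle W_{t'j},f_{t'j}\rangle$ be a linear functional of the curves in group $i$. The noise gives $\mathrm{Var}(\Lambda)\ge\sum_{t',j}\|P_{\mathcal E}f_{t'j}\|^2$, where $P_{\mathcal E}$ projects onto $\mathcal E$. The components of $\mathsf c_h$ lie in $\mathcal E$, so the Cauchy–Schwarz inequality yields

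$$
\mathrm{Cov}(\langle X_t^{(i)},v\rangle,\Lambda)^2\le\iota^2\,\mathrm{Var}(\Lambda).
$$

Hence $\mathbb E\mathsf m_{it}^2\le\iota^2$. The $\mathsf m_i$ are independent and centred, so for small $c$,

$$
\mathrm{KL}(\mathbb P_\omega,\mathbb P_{\omega'})\le\frac{|\omega-\omega'|_2^2\,n\iota^2}{2\varsigma^2}\le\frac{2kn\iota^2}{\varsigma^2}\le0.8\log|\Omega| .
$$

Birgé's form of Fano's lemma (Massart, 2007, Corollary 2.18) states that, for $|\Omega|\ge2$ and disjoint events $E_\omega$,

$$
\min_\omega\mathbb P_\omega(E_\omega)\le\max\Big\{\frac{2e}{2e+1},\ \frac{\max\mathrm{KL}}{\log|\Omega|}\Big\}.
$$

The right side is below $0.85$. Take $E_\omega$ to be the event that $\check\beta$ is within $k|v|_1/4$ of the slope indexed by $\omega$. ∎

### B.2 Proof of Proposition 1

Let $\mathcal A,\mathcal A'$ be self-adjoint, and let $P,P'$ be orthogonal projections commuting with $\mathcal A,\mathcal A'$ respectively. Suppose $|\mathcal A|\ge x$ on the range of $P$ and $|\mathcal A'|\le y$ on the range of $P'$. The identity $P'P\mathcal A=\mathcal A'P'P+P'(\mathcal A-\mathcal A')P$ gives

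$$
x\|P'P\|_{\rm op}\le y\|P'P\|_{\rm op}+\|\mathcal A-\mathcal A'\|_{\rm op}.
$$

For (i), take $x=2r$, $y=r$, the dilation $\begin{pmatrix}0&A_j^*\\A_j&0\end{pmatrix}$ and its sample version. The absolute value of the dilation is block diagonal with first block $T_j$.

For (ii), take $K_j$ and $\hat K_j$ in either order. Then use $|\hat\lambda_{ji}-\lambda_{ji}|\le\|\hat K_j-K_j\|_{\rm op}$ and $\|P'P\|_{\rm op}\le1$. ∎

### B.3 Proof of Theorem 1

*Steps 1 and 2.* By Condition 1, $\beta$ is feasible, and $\delta=\tilde\beta-\beta$ satisfies $|\Gamma\delta|_{(m)}\le2\gamma$. Minimality and (4) give $|T\tilde\beta|_1\le|T\beta|_1+2\sqrt s\gamma$. With $S$ the support of $\beta$, it follows that

$$
|T\delta|_1\le2|T\delta_S|_1+2\sqrt s\gamma\le2\sqrt s\big(|T\delta|_{(s)}+\gamma\big).
$$

Substituting into (5) gives $|T\delta|_{(s)}\le5(\gamma+\zeta)/\kappa$. By (4) and (B.1),

$$
|\hat T\delta|_2\le|T\delta|_{(s)}+|T\delta|_1/\sqrt s+2\gamma\le19(\gamma+\zeta)/\kappa .
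$$

Since $\hat T\bar\beta$ is a best $s$-sparse approximation of $\hat T\tilde\beta$,

$$
|\hat T(\bar\beta-\beta)|_2\le2|\hat T\delta|_2\le\eta. \tag{B.2}
$$

*Step 3.* Fix $r>0$, and put $a=|\hat N_r\beta|_2$ and $r'=\min(r,\eta/a)$. By (B.2), $|\hat T\hat N_{r'}\bar\beta|_2\le\eta+r'a\le2\eta$. Thus $\hat r\ge r'$, and

$$
|(I-\hat N_{\hat r})(\bar\beta-\beta)|_2\le\eta/\hat r\le\eta/r+a .
$$

The definition of $\hat r$ and (B.2) also give $|\hat T\hat N_{\hat r}\beta|_2\le3\eta$. Splitting $\hat N_{\hat r}\beta$ by $\hat N_r$, we get $|\hat N_{\hat r}\beta|_2\le a+3\eta/r$. Adding the two bounds,

$$
|\hat\beta-\beta|_2\le4\eta/r+2a .
$$

By Proposition 1(i), $a\le|N_{2r}\beta|_2+\gamma/r$. Replacing $r$ by $r/2$ proves the second inequality in (6). The first holds because $\hat\beta-\beta$ is $2s$-sparse.

For (7), take $r=cl^{-\alpha/2}$, so that $|N_r\beta|_2\le|Q_l\beta|_2$. If $\eta\le\sqrt s$, choose $l=\lceil(\eta/\sqrt s)^{-1/(\nu+\alpha/2)}\rceil$. Otherwise let $r\to\infty$. ∎

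### B.4 Proof of Theorem 2

**Upper bound.** We always have $|\hat\beta-\beta|_1\le2\sqrt sR\lesssim s$, so we may assume $x=4s\log(ep/s)\le4n$.

Apply Proposition 2 to the subvectors of $W_t$ indexed by sets $J,M$ of size $\min(m,p)$. Apply its Hilbert–Schmidt version to such a subvector and $Y_t$. The $a$th term in the linear representation of $Y_t$ has root mean square at most

$$
|\beta|_2\|B_a\xi_0\|_*+(\mathbb E\|D_a\xi_0\|^2)^{1/2},
$$

and these quantities sum to $O(\sqrt s+\sigma)$.

There are at most $e^{Cx}$ pairs $(J,M)$, so taking a maximum over them changes $x$th moment norms only by a constant factor. By Markov's inequality, with probability at least $1-e^{-x}$,

$$
\Delta+\max_{J,M}\|(\hat\Gamma-\Gamma)_{JM}\|_{\rm op}+\frac{|\hat g-g|_{(m)}}{\sqrt s+\sigma}\lesssim\sqrt{x/n}.
$$

By (B.1), $|(\hat\Gamma-\Gamma)b|_{(m)}\lesssim R\sqrt{x/n}$ for all $b\in\mathcal C_0$. Condition 1 therefore holds, and (7) gives the claim.

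**Layout for the lower bounds.** The following layout is used here and in Section B.5. Fix an orthonormal basis $(\psi_l)$ of $\mathbb H$. In these constructions, $T$ denotes the common block $\sum_ll^{-\alpha/2}\psi_l\otimes\psi_l$. Symbols $\chi_t$, with or without superscripts, denote independent formal sums $\sum_l\chi_{tl}\psi_l$ of i.i.d. standard normal variables. We apply only Hilbert–Schmidt operators to them.

Given $x\in(0,1]$ and a small constant $c_*$, put

$$
\ell=\lceil x^{-1/(\nu+\alpha/2)}\rceil,\qquad u=c_*(2\ell)^{-\tau}\sum_{l=\ell+1}^{2\ell}\psi_l .
$$

The $l$th coefficient of $u$ is at most $l^{-\tau}$, and

$$
\|u\|\asymp c_*x^\theta,\qquad\|Tu\|\le c_*x. \tag{B.3}
$$

Divide the coordinates into i.i.d. groups of size $z\le s$. Let $k=\max\{1,\lfloor s/(2z)\rfloor\}$, and let $\varepsilon_t$ be i.i.d. $N(0,\sigma^2)$.

If $s\ge2z$, reserve $k$ groups. At the first coordinate $j$ of each, set $\beta_j=\psi_1$, add $f_{tj}\psi_1$ to $X_{tj}$, and add $f_{tj}'\psi_1$ to $e_{tj}$. Here $f$ and $f'$ are independent standard Gaussian white noises, so no autocovariance at a nonzero lag changes. If $s<2z$, reserve nothing.

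Apply Lemma 3 to the other $q$ groups. Then $q\ge k$, $q/k\ge p/(8s)$, and every slope is $s$-sparse.

Further conditioning can only reduce a Gaussian conditional covariance. Condition on $f+f'$ and on all underlying variables except $\varepsilon,f,f'$. This shows that we may take

$$
\varsigma^2\asymp\begin{cases}\sigma^2+s&\text{if }f_{tj},f'_{tj}\text{ are independent across }j,\\ \sigma^2+s^2&\text{if }f_{tj}=f_t\text{ and }f'_{tj}=f'_t\text{ for all reserved }j.\end{cases} \tag{B.4}
$$

When nothing is reserved, (B.4) holds because $s\le3$ and $\sigma\ge1$.

**Lower bound.** Let $Z_t=T^{1/2}(\chi_t+\chi_{t-1})$, which is well defined since $\alpha>2$. Let $Z'$ be an independent copy. If $s=1$, take $z=1$, the group $Z_t$, and $v=u$. Otherwise take $z=2$, $v=(u,-u)$, and the group

$$
\Big(\sqrt{1-\kappa/2}\,Z_t+\sqrt{\kappa/2}\,Z_t',\ \ \sqrt{1-\kappa/2}\,Z_t-\sqrt{\kappa/2}\,Z_t'\Big).
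$$

A leftover coordinate, if any, is another independent copy of $Z$. Use the first option in (B.4).

The lag-one autocovariance of a pair is $\begin{pmatrix}T&(1-\kappa)T\\(1-\kappa)T&T\end{pmatrix}$. The scalar matrix underlying it has eigenvalues $\kappa$ and $2-\kappa$. Hence $K_j=T^2$ and $|\Gamma\delta|_{(2s)}\ge\kappa|T\delta|_{(s)}$. Conditions 3 and 4 hold for large $C_0$.

Direct calculation gives $\iota^2=6z\kappa^2\|Tu\|^2$. Take

$$
x=\min\big\{1,\kappa^{-1}\sqrt{(s+\sigma^2)\log(ep/s)/n}\big\}.
$$

By (B.3) and (B.4), Lemma 3 applies for small $c_*$. It gives an error of order $k\|u\|\asymp\rho_n$. For FFLR, multiply the response by a fixed unit function. ∎

### B.5 Proof of Theorem 3

**Upper bound.** Work on the event in Condition 5(i). There $\Delta\lesssim\epsilon_n$ and $\max_j\|\hat K_j-K_j\|_{\rm op}\lesssim\epsilon_n$. For $b\in\mathcal C_0$,

$$
|(\hat\Gamma-\Gamma)b-(\hat g-g)|_{(m)}\lesssim\sqrt m\,s\epsilon_n .
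$$

Lemma 2 gives $\beta\in\mathcal C$ for large $C_1$. Since $\sqrt m=4\sqrt s/\mu$, Condition 1 holds for large $C_2$.

Let $\delta\in\mathcal C-\beta$. Lemma 2 in the other direction gives

$$
|Q_d\delta|_1\le|Q_{d_0}\delta|_1\lesssim s(d_0+1)^{-\nu}\le s(\epsilon_n+d^{-\nu}).
$$

Put $\delta'=(I-Q_d)\delta$, and let $x$ be the coordinate vector of $T\delta'$ in the bases $(\psi_{jl})_{l\le d}$. Since $\lambda_{kd}\gtrsim d^{-\alpha}$, we have $|\tilde Gx|_{(m)}\lesssim d^{\alpha/2}|\Gamma\delta'|_{(m)}$. By Lemma 1,

$$
|T\delta'|_{(s)}\le\frac{|T\delta'|_1}{4\sqrt s}+\frac{|\Gamma\delta'|_{(m)}}{\kappa},\qquad\kappa=c\mu d^{-\alpha/2}.
$$

Moreover,

$$
|T\delta'|_1\le|T\delta|_1,\qquad|TQ_d\delta|_{(s)}\lesssim|Q_d\delta|_1,\qquad|\Gamma Q_d\delta|_{(m)}\lesssim\sqrt m\,|Q_d\delta|_1 .
$$

Hence Condition 2 holds with $\zeta=C\sqrt m\,s(\epsilon_n+d^{-\nu})$. Now (7) gives (8).

**Lower bound.** Use the layout of Section B.4 with $z=2$, $\sigma=1$ and

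$$
x=\min\big\{1,sd^{\alpha/2}\big(\sqrt{\log p/n}+d^{-\nu}\big)\big\}.
$$

Since $x\ge d^{\alpha/2-\nu}$, we have $\ell\le\lceil d^{(\nu-\alpha/2)/(\nu+\alpha/2)}\rceil\le d/3$ once $d$ exceeds a constant.

Let $P$ project onto the span of $\psi_1,\dots,\psi_d$. Let $\Pi$ exchange $\psi_{\ell+i}$ with $\psi_{d-\ell+i}$ for $i\in[\ell]$, fix the other $\psi_l$ with $l\le d$, and vanish on the rest. Put $G=T\Pi T$ and $F=|G|^{1/2}$. Then $F$ is diagonal and commutes with $\Pi$, and $G=\Pi F^2$. By (B.3),

$$
\langle Gu,u\rangle=0,\qquad\|Gu\|\le(2d/3)^{-\alpha/2}\|Tu\|\lesssim c_*s\big(\sqrt{\log p/n}+d^{-\nu}\big). \tag{B.5}
$$

Define the shift $U\psi_l=\psi_{l+d}$. Each group is $(Z_t+V_{t1},\,Z_t+V_{t2})$, where

$$
Z_t=T^{1/2}\chi_t+UT^{1/2}\chi_{t-1},\qquad V_{t1}=F\chi_t^1+\Pi F\chi_{t-1}^2,\qquad V_{t2}=F\chi_t^2+\Pi F\chi_{t-1}^1 .
$$

Each of $V_{t1}$ and $V_{t2}$ is white noise, and both of their lag-one cross-covariances equal $G$. The lag-one autocovariance of $Z_t$ is $TU^*$, and $U^*P=0$.

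It follows that $K_j=T^2$. At lag one, $\tilde G$ is block diagonal with one block $\begin{pmatrix}0&\Pi\\\Pi&0\end{pmatrix}$ for each pair, and it vanishes at larger lags. Thus Condition 5(iv) holds with $\mu=1$.

*Case 1: $\sqrt{\log p/n}\ge d^{-\nu}$.* Take $v=(u,-u)$ and the second option in (B.4). The components of $\mathsf c_0$ are $\pm2F^2u$, and those of $\mathsf c_{\pm1}$ are $\pm Gu$. By (B.5),

$$
\iota^2=12\|Gu\|^2\lesssim c_*^2s^2\log p/n .
$$

Also $\log(eq/k)\gtrsim\log p$, because $p\ge s^2$. For small $c_*$, Lemma 3 gives an error of order $k\|u\|\asymp sx^\theta$.

*Case 2: $\sqrt{\log p/n}<d^{-\nu}$.* We modify the first $k$ pairs so that two slopes become indistinguishable. No groups are reserved and $e_t=0$. Put $w=(2d)^{-\tau}\sum_{l=d+1}^{2d}\psi_l$, so that $\|w\|\asymp d^{-\nu}$.

Stack the $k$ copies of $V_{ti}$ into $\mathbf V_{ti}\in\mathbb H^k$. Let $\mathbf u,\mathbf w\in\mathbb H^k$ consist of $k$ copies of $u$ and $w$, and let $\mathbf G=\mathrm{diag}(G,\dots,G)$. Let $O$ project onto $\mathbf u^\perp$, and put

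$$
\mathbf a=\frac{\mathbf G\mathbf u}{\|Gu\|},\qquad\mathbf b=\|Gu\|\Big(\frac{\mathbf u}{|\mathbf u|_2^2}-\frac{\mathbf w}{|\mathbf w|_2^2}\Big).
$$

Every block of $\mathbf a$ has norm one. By (B.5), $\|Gu\|\lesssim k\|w\|$, so every block of $\mathbf b$ has norm $O(1)$. With four new independent standard Gaussian white noises $f^1,\dots,f^4$, replace $\mathbf V_{t1}$ and $\mathbf V_{t2}$ by

$$
\begin{aligned}
\mathbf V_{t1}'&=O\mathbf V_{t1}+\mathbf a(f_t^1+f_{t-1}^4)+\mathbf b(f_t^3+f_{t-1}^2),\\
\mathbf V_{t2}'&=O\mathbf V_{t2}+\mathbf a(f_t^2+f_{t-1}^3)+\mathbf b(f_t^4+f_{t-1}^1).
\end{aligned}
$$

Each process is still white noise, so $K_j$ is unchanged. Both lag-one cross-covariances equal $O\mathbf GO+\mathbf a\otimes\mathbf b+\mathbf b\otimes\mathbf a$. Compressing this operator blockwise by $P$ gives

$$
O\mathbf GO+\mathbf G(I-O)+(I-O)\mathbf G=\mathbf G,
$$

because $\langle\mathbf G\mathbf u,\mathbf u\rangle=0$. Hence $\tilde G$ is unchanged too.

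The vectors $O\mathbf V_{ti}$, $\mathbf a$ and $\mathbf b$ are all orthogonal to $\mathbf u+\mathbf w$. Let $\beta$ equal $(u+w,-u-w)$ on each of these $k$ pairs and zero elsewhere. The terms in $Z_t$ cancel, so $\sum_j\langle X_{tj},\beta_j\rangle=0$. Thus the slopes $\beta$ and $0$ generate the same law. Under one of them, the error is at least $|\beta|_1/2\ge k\|u\|\asymp sx^\theta$ with probability at least $1/2$.

*The remaining hypotheses of CCQY.* We check these for both cases, using their numbering.

- **Conditions 1 and 9(ii).** The joint process is Gaussian and 1-dependent. By the Cauchy–Schwarz inequality, each stability measure is at most $3$, so their sum $\mathcal M$ is at most $9$. The response is a Gaussian linear process with variance $O(s^2)$.
- **Condition 2.** The standard normal variables driving one pair at time $t$ can be listed as a single sequence whose $l$th member multiplies vectors of norm $O(l^{-\alpha/4})$. Use these variables, scaled by $l^{-\alpha/8}$, as the coordinates of one innovation curve. Since $\alpha>4$, this curve has bounded expected squared norm, and the coefficient kernels have bounded Hilbert–Schmidt norm. The common factors can be stored in the innovation of one pair. They add $O(1)$ bounded blocks to a row, and $O$ adds $k$ blocks of norm $O(1/k)$. The row sums are therefore bounded.
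- **Conditions 3 and 6(i).** We have $\lambda_{jl}=l^{-\alpha}$, and $\mathrm{Cov}(X_{tj})\succeq T$ is injective. All slope coefficients are at most $l^{-\tau}$.
- **No nonzero combination $\sum_ja_jX_{tj}$ is white noise.** Its lag-one autocovariance is $\sum_i(a_{i1}+a_{i2})^2TU^*$ plus a finite-rank operator, where $i$ runs over pairs. If this vanishes, then $a_{i2}=-a_{i1}$ for all $i$. Its compression by $P$ is then $-2\sum_ia_{i1}^2G$, which forces $a=0$. ∎

### B.6 Proof of Theorem 4

The blocks of $\hat\Gamma-\Gamma$, $\hat g-g$ and $\hat A_j-A_j$ are centred sample autocovariances of $W_t$ at lags at most $H+L$. Repeat the upper bound argument of Section B.4, with an additional maximum over the $p$ rows. Since $x=4s\log(ep/s)\ge\log p$, this maximum costs only a constant factor. Condition 1 then holds for all rows simultaneously, and (7) applies to each. ∎
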